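# The optimal rate of uniform-in-time propagation of chaos for one-dimensional Riesz gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $N$ particles on the line with repulsive force $|x|^{-\alpha}$, $1\le\alpha<2$, convex confinement and diffusion coefficient $\sigma$. Guillin, Le Bris and Monmarché bounded the squared Wasserstein distance to the mean-field limit, uniformly in time, by an initial term plus $C(N^{-(2-\alpha)/\alpha}+\sigma)$. We show that the optimal error over all initial data is
$$N^{-2/(\alpha+1)}+N^{-2(2-\alpha)}+\sigma .$$
The dominant power of $N$ changes when $\alpha$ is the golden ratio. No regularity of the limit is assumed.

## 1. Introduction

Let $1\le\alpha<2$, $s=\alpha-1$, and $f(r)=r|r|^{-\alpha-1}$, with $f(0)=0$. For $N\ge2$ consider
$$dx_i=-U'(x_i)\,dt+\frac1N\sum_{j}f(x_i-x_j)\,dt+\sqrt{2\sigma}\,dB_i,\qquad 1\le i\le N.\tag{1}$$
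Throughout, $U\in C^2(\mathbb R)$ satisfies $0<\lambda\le U''\le\Lambda$, and $\sigma\ge0$. If $\alpha=1$ we assume $\sigma\le1/N$. The initial condition is square integrable, independent of the Brownian motions, and lies in $\mathcal O_N=\{x_1<\dots<x_N\}$. By [GLM, Theorem 2], (1) has a unique strong solution, which stays in $\mathcal O_N$.

Let $\mu^N_t=\frac1N\sum_i\delta_{x_i(t)}$. For $\rho_0\in\mathcal P_2(\mathbb R)$, let $\rho_t$ be the gradient-flow solution (see Section 2) of
$$\partial_t\rho=\partial_x\big((U'-f*\rho)\rho\big).\tag{2}$$
Constants $C,c>0$ depend only on $\alpha,\lambda,\Lambda$.

### Previous results

Berman and Önnheim [BÖ] proved mean-field convergence without a rate. The main theorem of Guillin, Le Bris and Monmarché [GLM, Theorem 1C] treats $U=\lambda x^2/2$ and $\sigma=\sigma_N$. It states that if $\mathbb EW_2^2(\mu_0^N,\rho_0)\to0$, then
$$\mathbb EW_2^2(\mu^N_t,\rho_t)\le e^{-2\lambda t}C_0^N+CN^{-(2-\alpha)/\alpha}+C\sigma_N,\qquad C_0^N\to0.\tag{3}$$
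To my knowledge this is the best known bound for general initial data.

When the limiting velocity field is Lipschitz, the modulated energy method of Duerinckx [Du] and Serfaty [Se] applies. The modulated energy plays the role of a squared distance. Rosenzweig and Serfaty [RS] control it with an error $N^{-(2-\alpha)}$, which is sharp for that functional; see the survey [Ro]. In dimensions $d\ge2$, [JQWZ] obtain the corresponding order for a squared Wasserstein distance, also under regularity assumptions. Quantitative estimates for one-dimensional minimisers are in [KvM]. Convergence to the viscous equation at fixed temperature (see [DGR]) is a different problem, not treated here.

### New results

Put
$$\gamma=\min\Big\{\frac2{\alpha+1},\,2(2-\alpha)\Big\}.$$
The two expressions agree at $\alpha=(1+\sqrt5)/2$, and the first is the smaller one below that value.

**Theorem 1.** For every $\rho_0\in\mathcal P_2(\mathbb R)$, every initial condition of (1), and all $N\ge2$ and $t\ge0$,
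$$\mathbb EW_2^2(\mu^N_t,\rho_t)\le e^{-2\lambda t}\,\mathbb EW_2^2(\mu^N_0,\rho_0)+CN^{-\gamma}+\frac\sigma\lambda .$$

For every $\alpha\in(1,2)$ we have $\gamma>2-\alpha>(2-\alpha)/\alpha$. At $\alpha=3/2$ these exponents are $4/5$, $1/2$ and $1/3$. Thus Theorem 1 improves (3) and also goes below the modulated-energy scale. The confinement need not be quadratic, and $C$ does not depend on the data. For $\alpha=1$ the rate is that of [GLM].

The next theorem shows that Theorem 1 is sharp for every $\alpha\in[1,2)$.

**Theorem 2.** Let $U=\lambda x^2/2$. Let $\mathsf E(N,\sigma)$ be the supremum of $\mathbb EW_2^2(\mu^N_t,\rho_t)$ over $t\ge0$ and deterministic $x(0)\in\mathcal O_N$, with $\rho_0=\mu_0^N$. Then
$$c\,(N^{-\gamma}+\sigma)\le\mathsf E(N,\sigma)\le C\,(N^{-\gamma}+\sigma).$$

In the statement (3), $\rho_0$ is fixed and $C_0^N$ may be any sequence tending to zero. We also find the optimal power of $N$ in that formulation.

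**Theorem 3.** Let $U=\lambda x^2/2$, $1\le\alpha<2$ and $\mathbb EW_2^2(\mu_0^N,\rho_0)\to0$. There is a sequence $C_0^N\to0$, depending on the initial data, such that for all $t\ge0$
$$\mathbb EW_2^2(\mu^N_t,\rho_t)\le e^{-2\lambda t}C_0^N+CN^{-2(2-\alpha)}+C\sigma_N .$$
The exponent cannot be improved for any initial data: if $\sigma_N=0$, then $\lim_{t\to\infty}\mathbb EW_2^2(\mu^N_t,\rho_t)\ge cN^{-2(2-\alpha)}$.

**Method.** We start from the monotonicity of the force on ordered configurations, as in [GLM]. Discarding the resulting dissipation leaves a self-interaction error of order $N^{s-1}$. We show that the dissipation cancels this error to leading order wherever the limiting density is nearly constant (Section 3). A stopping argument controls the remainder by a fractional Sobolev seminorm of the density (Section 4). A Harnack inequality for the gaps between particles bounds that seminorm independently of the data (Section 5).

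## 2. The limit flow and the basic inequality

Identify $\rho\in\mathcal P_2(\mathbb R)$ with its quantile function $X\in H=L^2(0,1)$, so that $W_2$ is the distance of $H$. Identify $x\in\mathbb R^N$ with the step function equal to $x_i$ on the *cell* $I_i=(\frac{i-1}N,\frac iN)$. We write $Z_{uv}=Z(u)-Z(v)$ for functions and $z_{ij}=z_i-z_j$ for vectors.

For $r>0$ let $V(r)=r^{-s}/s$, or $V(r)=-\log r$ if $s=0$. For $r\le0$ let $V(r)=+\infty$. Set
$$\mathcal V(X)=\iint_{v<u}V(X_{uv})\,du\,dv,\qquad \mathcal E(X)=\mathcal V(X)+\int_0^1U(X)\,du.$$
The functional $\mathcal V$ is convex and lower semicontinuous. It is finite at $u\mapsto X(u)+\delta u$ whenever $X\in H$ is nondecreasing and $\delta>0$. Hence the closure of its domain is the cone of nondecreasing functions.

By [Br, Chapter III], each $X_0$ in this cone generates a unique curve $X\in C([0,\infty);H)$, locally Lipschitz on $(0,\infty)$, with
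$$-\dot X_t-U'(X_t)\in\partial\mathcal V(X_t)\quad\text{for a.e. }t.$$
Moreover $t\mapsto\mathcal V(X_t)$ belongs to $L^1_{\rm loc}[0,\infty)$, and two such curves contract at rate $e^{-\lambda t}$.

We define $\rho_t$ as the law of $X_t$. Variations in the directions $\psi'(X_t)$, $\psi\in C_c^\infty$, show that it solves (2) weakly. By Theorem 1 it coincides with the limit constructed in [GLM].

Let $F_i(x)=\frac1N\sum_jf(x_{ij})$. Since $f$ decreases on $(0,\infty)$, we have $\langle F(x)-F(y),x-y\rangle\le0$ on $\mathcal O_N$. So two solutions of (1) with the same noise contract pathwise at rate $e^{-\lambda t}$. Also, if $y$ is the noiseless solution with $y(0)=x(0)$, Itô's formula gives
$$\mathbb E\|x(t)-y(t)\|^2\le\sigma/\lambda.\tag{4}$$

For $x\in\mathcal O_N$ and $\mathcal V(X)<\infty$, define the *defect*
$$\mathcal T(x,X)=\iint_{v<u}(x_{uv}-X_{uv})\big(f(x_{uv})-f(X_{uv})\big)\,du\,dv .$$
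The integrand is nonpositive if $u,v$ lie in different cells. It equals $X_{uv}^{-s}$ if they lie in the same cell.

**Lemma 4.** Suppose that $\mathcal T(x,X_t)\le\Delta(t)$ for all $x\in\mathcal O_N$ and a.e. $t$, where $0\le\Delta\in L^1_{\rm loc}[0,\infty)$. Then
$$\mathbb E\|x(t)-X_t\|^2\le e^{-2\lambda t}\,\mathbb E\|x(0)-X_0\|^2+\frac\sigma\lambda+2\int_0^te^{-2\lambda(t-r)}\Delta(r)\,dr .$$

*Proof.* Let $p\in\partial\mathcal V(X)$. Then
$$\langle p,x-X\rangle\le\lim_{\tau\downarrow0}\frac{\mathcal V(X+\tau(x-X))-\mathcal V(X)}\tau=-\iint_{v<u}(x_{uv}-X_{uv})f(X_{uv}).$$
Monotone convergence applies because the difference quotients of the integrand decrease as $\tau\downarrow0$, and at $\tau=\frac12$ they are at most $CX_{uv}^{-s}\in L^1$. By antisymmetry,
$$\langle F(x),x-X\rangle=\iint_{v<u}(x_{uv}-X_{uv})f(x_{uv}).$$
Thus $\langle F(x)+p,x-X\rangle\le\mathcal T(x,X)$. The Itô drift of $\|x(t)-X_t\|^2$ is therefore at most $-2\lambda\|x(t)-X_t\|^2+2\Delta(t)+2\sigma$. Multiply by $e^{2\lambda t}$, integrate, localise the martingale and apply Fatou's lemma. ∎

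For $\alpha=1$ we may take $\Delta=1/(2N)$, which proves Theorem 1 in that case. For $\alpha>1$ we may take $\Delta(t)=\iint_{0<u-v<1/N}(X_t)_{uv}^{-s}$, which tends to $0$ in $L^1_{\rm loc}$ by dominated convergence. In both cases, noiseless solutions $y^N$ satisfy
$$y^N(0)\to X_0\ \text{ in }H\quad\Longrightarrow\quad y^N(t)\to X_t\ \text{ in }H\text{ for every }t.\tag{5}$$

In Sections 3–5 we assume $1<\alpha<2$.

## 3. Cancellation on a nearly uniform block

In this section cells have length one: $K_i=(i-1,i)$. The trivial bound on the quantity $T$ below is $CL$.

**Lemma 5.** There is $\varepsilon\in(0,\frac12]$, depending only on $\alpha$, with the following property. Let $L\ge1$ be an integer, $p\in\{1,2\}$ and $Y\in C^1[0,L]$. Assume that $w=Y'$ satisfies
$$|w-1|\le\varepsilon,\qquad\sum_J(\operatorname{osc}_Jw)^p\le1\tag{6}$$
for every family of non-overlapping intervals $J\subset[0,L]$. If $x$ takes the values $x_1<\dots<x_L$ on $K_1,\dots,K_L$, then
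$$T:=\iint_{0<v<u<L}(x_{uv}-Y_{uv})\big(f(x_{uv})-f(Y_{uv})\big)\le C\big(L^s+L^{1-1/p}\big).$$

*Proof.* The constants below do not depend on $\varepsilon\le\frac12$, which is fixed in Step 5. Note that (6) for $p=1$ implies (6) for $p=2$.

For integers $0\le k\le L$ and $n\ge1$, let $o_{k,n}$ be the oscillation of $w$ on $[k-n,k+n]\cap[0,L]$. Splitting the indices $k$ into residue classes modulo $2n$ gives
$$o_{k,n}\le2\varepsilon,\qquad\sum_{k=0}^Lo_{k,n}^2\le2n,\qquad\sum_{k=1}^Lo_{k,n}\le2nL^{1-1/p}.\tag{7}$$

**Step 1: decomposition.** Put $m_i=\int_{K_i}Y$ and $e_i=x_i-m_i$, and let $\eta=Y-m_i$ on $K_i$. Since $\eta$ has mean zero on each cell,
$$T=\sum_{j<i}e_{ij}\big(f(x_{ij})-f(m_{ij})-R(i,j)\big)+\sum_{j\le i}S(i,j),\tag{8}$$
where
$$R(i,j)=\iint_{K_i\times K_j}f(Y_{uv})-f(m_{ij}),\qquad S(i,j)=\iint_{K_i\times K_j,\ v<u}\eta_{uv}f(Y_{uv}).$$
For $Y(u)=u$, the function $\eta$ is the periodic sawtooth $\eta^0(u)=u-\lfloor u\rfloor-\frac12$. In that case $R(i,j)$ and $S(i,j)$ depend only on $n=i-j$; call them $r_n$ and $\zeta_n$. Jensen's inequality gives $r_n\ge0$.

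**Step 2: freezing the slope.** Let $n=i-j$. Let $\bar w$ be any value of $w$ on $[j-1,i]$, and let $o$ be the oscillation of $w$ there. We claim that $r_n\le Cn^{-\alpha-2}$ and
$$|R(i,j)-\bar w^{-\alpha}r_n|\le C\,o\,n^{-\alpha-2},\qquad|S(i,j)-\bar w^{-s}\zeta_n|\le C\,o\,(n+1)^{-\alpha-1}.\tag{9}$$

For $u\in K_i$, $v\in K_j$ and $v<u$, we have
$$|Y_{uv}-\bar w(u-v)|\le o\,(u-v),\qquad|m_{ij}-\bar wn|\le o\,n,\qquad|\eta_{uv}-\bar w\eta^0_{uv}|\le o.$$
For $n=0$, the bound on $S$ follows from $S(i,i)=\iint Y_{uv}^{-s}$. For $n=1$, both bounds follow because $(u-v)^{-\alpha}$ is integrable on $K_{j+1}\times K_j$. For $n\ge2$, use $Y_{uv}=m_{ij}+\eta_{uv}$ and $\iint\eta_{uv}=0$ to write
$$R(i,j)=\iint\!\!\int_0^1(1-\tau)\,\eta_{uv}^2\,f''(m_{ij}+\tau\eta_{uv})\,d\tau,\qquad S(i,j)=\iint\!\!\int_0^1\eta_{uv}^2\,f'(m_{ij}+\tau\eta_{uv})\,d\tau .$$
Here $n+\tau\eta^0_{uv}\ge n/2$. The ratio $(m_{ij}+\tau\eta_{uv})/(n+\tau\eta^0_{uv})$ lies in $[\frac12,\frac32]$ and is within $o$ of $\bar w$. The claim follows by homogeneity of $f'$ and $f''$.

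**Step 3: the sum of the $S(i,j)$.** For $M\ge0$,
$$\sum_{n=0}^M\zeta_n=\int_0^1\!\!\int_0^{M+1-v}\big(\eta^0(v+h)-\eta^0(v)\big)h^{-\alpha}\,dh\,dv .$$
The integral converges absolutely, since $\int_0^1|\eta^0(v+h)-\eta^0(v)|\,dv\le2h$. The part $h<M$ vanishes by periodicity, so the sum is $O((M+1)^{-\alpha})$. Apply (9) with $\bar w=w(j)$, and then (7):
$$\sum_{j\le i}S(i,j)\le C\sum_{j=1}^L(L-j+1)^{-\alpha}+C\sum_{n\ge1}n^{-\alpha-1}\sum_{j=1}^Lo_{j,n}\le CL^{1-1/p}.\tag{10}$$

**Step 4: summation by parts.** For $0\le k\le L$ let $P_k=\sum_{j\le k<i}R(i,j)$, so that $P_0=P_L=0$. With $q_k=P_{k-1}-P_k$,
$$\sum_{j<i}R(i,j)\,e_{ij}=\sum_{k=1}^Lq_ke_k,\qquad\sum_{k=1}^Lq_k=0.$$

Let $P^0_k=\sum_{j\le k<i}r_{i-j}$. Then $0\le P_k^0\le\sum_nnr_n\le C$. Also
$$P^0_{k-1}-P^0_k=\sum_{n<k}r_n-\sum_{n\le L-k}r_n$$
is nondecreasing in $k$. So $P^0$ is concave, and its total variation is at most $C$.

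Write $P_k=w(k)^{-\alpha}P_k^0+d_k$. At most $n$ pairs $j\le k<i$ have $i-j=n$, and each satisfies $k\in[j-1,i]\subset[k-n,k+n]$. Hence (9) gives $|d_k|\le C\sum_nn^{-\alpha-1}o_{k,n}$. By (7) and Minkowski's inequality,
$$|P_k-P_k^0|\le C\varepsilon,\qquad\sum_kd_k^2\le C.\tag{11}$$
Furthermore,
$$|P_b-P_a|\le C|P^0_b-P^0_a|+C|w(b)-w(a)|+|d_a|+|d_b|.$$
Therefore every family of non-overlapping intervals $[a,b]\subset[0,L]$ with integer endpoints satisfies
$$\sum(P_b-P_a)^2\le C.\tag{12}$$

**Step 5: redistribution over all scales.** Form a binary tree with root $\{1,\dots,L\}$. Split each node $J=\{a+1,\dots,a'\}$ with $|J|\ge2$ at $b=\lfloor(a+a')/2\rfloor$, into
$$J^-=\{a+1,\dots,b\},\qquad J^+=\{b+1,\dots,a'\}.$$
Then $|J|/3\le|J^\pm|\le2|J|/3$. Each pair $(i,j)$ with $j<i$ belongs to $J^+\times J^-$ for exactly one $J$.

Let bars denote averages. Iterate the decomposition of a covariance into its within-group and between-group parts. Since $\sum q_k=0$, this gives
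$$\sum_kq_ke_k=\sum_J\frac{|J^+||J^-|}{|J|}(\bar q_{J^+}-\bar q_{J^-})(\bar e_{J^+}-\bar e_{J^-})=\sum_J\phi_J\sum_{(i,j)\in J^+\times J^-}e_{ij},$$
where
$$\phi_J=\frac1{|J|}\Big(\frac{P_b-P_a}{b-a}+\frac{P_b-P_{a'}}{a'-b}\Big).$$
So in the first sum of (8) we may replace each $R(i,j)$ by the corresponding $\phi_J$.

Concavity of $P^0$ and (11) give $\phi_J\ge-C\varepsilon|J|^{-2}$. Fix $\varepsilon$ so that $C\varepsilon\le\frac18$. Since $m_{ij}\le2|J|$ and $\alpha<2$, we get
$$\phi_J\ge-\tfrac12f(m_{ij})\qquad\text{for }(i,j)\in J^+\times J^-.$$

**Step 6: absorption.** For $y,m>0$ and $\phi\ge-f(m)/2$,
$$(y-m)\big(f(y)-f(m)-\phi\big)\le C\phi^2m^{\alpha+1}.$$
Indeed, if $y\ge2m$, then $f(y)\le f(m)/2$ and the left side is nonpositive. If $y<2m$, it is at most $-\alpha(2m)^{-\alpha-1}(y-m)^2-\phi(y-m)$, and we maximise this quadratic.

The first sum in (8) is therefore at most
$$C\sum_J|J|^{\alpha+3}\phi_J^2\le C\sum_J|J|^s\big((P_b-P_a)^2+(P_{a'}-P_b)^2\big).$$
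The nodes of generation $g$ are disjoint and have size at most $(2/3)^gL$. By (12), the last sum is at most $C\sum_{g\ge0}(2/3)^{gs}L^s\le CL^s$. Together with (10), this proves the lemma. ∎

## 4. A global bound on the defect

For a probability measure $\rho$ let
$$\mathcal I(\rho)=\frac1{2\pi}\int|\hat\rho(\xi)|^2\int\frac{|e^{i\xi z}-1|^2}{|z|^{1+\alpha}}\,dz\,d\xi=c_\alpha\int|\xi|^\alpha|\hat\rho(\xi)|^2\,d\xi .$$
If this is finite, then $\hat\rho\in L^1$ because $\alpha>1$. So $\rho$ has a continuous density vanishing at infinity. For an interval $A$ put
$$\mathcal I_A=\iint_{A\times A}\frac{(\rho(y)-\rho(z))^2}{|y-z|^{1+\alpha}}\,dy\,dz .$$
Plancherel's theorem gives $\mathcal I_{\mathbb R}=\mathcal I(\rho)$. The fractional Morrey inequality [GRR] states that, for bounded $A$,
$$(\operatorname{osc}_A\rho)^2\le C_M|A|^s\,\mathcal I_A,\qquad C_M=C_M(\alpha).\tag{13}$$

**Proposition 6.** Let $X$ be the quantile function of $\rho\in\mathcal P_2(\mathbb R)$, and let $x\in\mathcal O_N$.

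(a) If $\mathcal I(\rho)<\infty$, then $\mathcal T(x,X)\le C\,\mathcal I(\rho)^{s/(2+s)}N^{-\gamma}$.

(b) If $\rho$ has a continuous unimodal density, then $\mathcal T(x,X)\le C\|\rho\|_\infty^sN^{2s-2}$.

*Proof.* Choose $-\infty=a_0<a_1<\dots<a_N=+\infty$ so that each interval $(a_{i-1},a_i)$ has mass $1/N$. A *block* $Q$ is a union of consecutive cells $I_{j+1},\dots,I_{j+L}$. Write
$$L_Q=L,\qquad A_Q=[a_j,a_{j+L}]\cap\mathbb R,\qquad\theta_Q=\max_{A_Q}\rho .$$
Let $\mathcal T_Q$ be the integral defining $\mathcal T$, restricted to $u,v\in Q$. We use three facts.

1. The integrand is nonpositive between different cells. So $\mathcal T_Q$ is subadditive when $Q$ is split into smaller blocks.
2. For $v<u$ in $Q$ we have $X_{uv}\ge(u-v)/\theta_Q$. So a single cell satisfies $\mathcal T_Q\le CN^{s-2}\theta_Q^s$.
3. Suppose $A_Q$ is bounded and $\rho>0$ on it. Then $Y(u)=N\theta_QX((j+u)/N)$ extends to a $C^1$ function on $[0,L]$, with derivative $w=\theta_Q/\rho(X)$. If $w$ satisfies (6), then homogeneity and Lemma 5 give
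$$\mathcal T_Q\le CN^{s-2}\theta_Q^s\big(L_Q^s+L_Q^{1-1/p}\big).\tag{14}$$

In each of the cases (a) and (b) we shall define *good* blocks, all of which satisfy the hypotheses of fact 3. The other blocks are *bad*. A block containing the last cell is bad, because its interval $A_Q$ is unbounded.

Starting from the first cell, repeatedly remove the shortest bad block that begins at the first remaining cell. This produces a partition $\mathcal Q$ into bad blocks. Each is either a single cell, or a good block followed by one cell. By facts 1–3, (14) holds for every $Q\in\mathcal Q$, and $\mathcal T\le\sum_{Q\in\mathcal Q}\mathcal T_Q$.

**(a)** Let $\delta=\varepsilon^2/(32C_M)$. Call $Q$ good if
$$\mathcal I_{A_Q}\le\delta\,\theta_Q^{2+s}(N/L_Q)^s.$$
We check the hypotheses of fact 3. Put $\ell=2L_Q/(N\theta_Q)$, so that $C_M\ell^s\mathcal I_{A_Q}\le\varepsilon^2\theta_Q^2/16$. Let $z_0\in A_Q$ satisfy $\rho(z_0)=\theta_Q$. By (13),
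$$\rho\ge(1-\varepsilon/4)\theta_Q>\theta_Q/2\quad\text{on }A_Q\cap[z_0-\ell,z_0+\ell].$$
The mass of $A_Q$ is $\ell\theta_Q/2$, so $A_Q$ contains no point at distance $\ell$ from $z_0$. The lower bound therefore holds on all of $A_Q$, and $|A_Q|\le\ell$.

Applying (13) to non-overlapping subintervals of $A_Q$ gives $\sum(\operatorname{osc}\rho)^2\le\varepsilon^2\theta_Q^2/16$. On corresponding intervals, $\operatorname{osc}w\le4\operatorname{osc}\rho/\theta_Q$. Hence (6) holds with $p=2$.

The blocks of $\mathcal Q$ are bad and their intervals do not overlap, so
$$\sum_{Q\in\mathcal Q}\theta_Q^{2+s}L_Q^{-s}\le CN^{-s}\mathcal I(\rho),\qquad\sum_{Q\in\mathcal Q}L_Q=N.$$
Let $\beta=\max(s,\frac12)$ and $\kappa=\frac12(\beta(2+s)+s^2)$. By (14) and Hölder's inequality,
$$\mathcal T\le CN^{s-2}\sum_Q\theta_Q^sL_Q^\beta\le CN^{s-2}\big(N^{-s}\mathcal I(\rho)\big)^{\frac s{2+s}}\Big(\sum_QL_Q^\kappa\Big)^{\frac2{2+s}}.$$
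If $s\le\frac12$ then $\kappa\le\frac34$, and if $s\ge\frac12$ then $\kappa=s+s^2$. Since $1\le L_Q\le N$, we get $\sum_QL_Q^\kappa\le N^{\max(1,s+s^2)}$. The total exponent of $N$ is
$$\frac{-4+2\max(1,s+s^2)}{2+s}=\max\Big\{-\frac2{2+s},\,2(s-1)\Big\}=-\gamma .$$

**(b)** Call $Q$ good if $\rho\ge\theta_Q/(1+\varepsilon)$ on $A_Q$. Then $A_Q$ is bounded and $1\le w\le1+\varepsilon$. By unimodality, the total variation of $w$ is at most $2\varepsilon\le1$. So (6) holds with $p=1$, and
$$\mathcal T\le CN^{2s-2}\sum_{Q\in\mathcal Q}\theta_Q^s.$$
Fix a mode of $\rho$. Suppose $Q\in\mathcal Q$ lies on one side of it, and let $Q'$ be the next block away from the mode. Since $Q$ is bad, $\theta_{Q'}=\inf_{A_Q}\rho<\theta_Q/(1+\varepsilon)$. Summing two geometric series, and at most one block straddling the mode, gives $\sum_Q\theta_Q^s\le C\|\rho\|_\infty^s$. ∎

## 5. Regularisation, and the proof of Theorem 1

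The quantity $\mathcal I$ is, up to a constant, the entropy dissipation of the fractional porous medium equation [CV]. We need a bound on it that is independent of the data. We combine monotonicity of the gap dynamics, used for Dyson's model in [Ts], with a scaling argument in the spirit of Bénilan and Crandall [BC].

**Proposition 7.** Let $t_*=\frac{\log2}{(1+\alpha)\Lambda}$. For every $\rho_0\in\mathcal P_2(\mathbb R)$ and $0<r\le t_*$,
$$\int_r^{2r}\mathcal I(\rho_t)\,dt\le4 .$$

*Proof.* Take noiseless solutions $y=y^N$ with $y^N(0)\to X_0$.

**Step 1: a Harnack inequality.** The gaps $g_k=y_{k+1}-y_k$, $1\le k<N$, satisfy
$$\Gamma_k(g)-\Lambda g_k\le\dot g_k\le\Gamma_k(g),\tag{15}$$
where $\Gamma_k=F_{k+1}-F_k$. Explicitly,
$$N\Gamma_k(g)=2f(g_k)-\sum_{j\ne k,k+1}\big[f(\ell_j)-f(\ell_j+g_k)\big],\qquad\ell_j=\operatorname{dist}(y_j,[y_k,y_{k+1}]).$$
The field $\Gamma$ is smooth on $(0,\infty)^{N-1}$ and homogeneous of degree $-\alpha$. Convexity of $f$ gives $\partial\Gamma_k/\partial g_l\ge0$ for $l\ne k$. Thus $\dot g=\Gamma(g)$ is a cooperative system, so a subsolution that starts below a supersolution stays below it.

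Let $\Theta(t)=\int_0^te^{(1+\alpha)\Lambda z}\,dz$. Since $r\le t_*$, we have $r\le\Theta(r)\le2r$. Define $b$ by $b^{1+\alpha}=2r/\Theta(r)\in[1,2]$, and define $\tilde g$ by
$$\tilde g\big(b^{1+\alpha}\Theta(t)\big)=be^{\Lambda t}g(t).$$
By (15) and homogeneity, $\tilde g$ is a supersolution and $g$ is a subsolution. Also $\tilde g(0)\ge g(0)$. Therefore
$$g_k(2r)\le be^{\Lambda r}g_k(r)\le4^{1/(1+\alpha)}g_k(r)\le2g_k(r).$$
Put $\mathcal J_N=\frac1N\sum_k\Gamma_k(g)/g_k$. Dividing (15) by $g_k$ and integrating gives
$$\int_r^{2r}\mathcal J_N\,dt\le\log2+\Lambda r\le2.\tag{16}$$

**Step 2: $\mathcal J_N$ controls a Sobolev seminorm.** Let $G_0,\dots,G_N$ be the components of $\mathbb R\setminus\{y_1,\dots,y_N\}$, in increasing order. Their lengths are $g_0=\infty,g_1,\dots,g_{N-1},g_N=\infty$. Put $\varrho_k=1/(Ng_k)$, and for a pair $k\ne l$ write $D=\operatorname{dist}(G_k,G_l)$.

Reindexing the sums gives, for $1\le k<N$,
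$$N\Gamma_k=\sum_{0\le l\le N,\ l\ne k}\big[f(D+g_k)-f(D+g_l)\big].$$
Hence
$$\mathcal J_N=\frac1N\sum_{0\le k<l\le N}\big[f(D+g_k)-f(D+g_l)\big](\varrho_k-\varrho_l).$$
All terms are nonnegative.

Let $\delta=N^{-1/2}$. Consider an unordered pair, labelled so that $g_k\le g_l$, and suppose $g_k\le\delta$. Since $1-z^\alpha\ge1-z$ on $[0,1]$, its contribution to $\mathcal J_N$ is at least
$$(\varrho_k-\varrho_l)^2\,\frac{g_k}{(D+g_k)^\alpha}\,\frac{g_l}{D+g_l},$$
where the last fraction is $1$ if $g_l=\infty$. On the other hand,
$$\iint_{G_k\times G_l}\frac{dz\,dz'}{(\delta+|z-z'|)^{1+\alpha}}\le\frac{g_k}{(\delta+D)^{\alpha-1}}\int_0^{g_l}\frac{dz}{(\delta+D+z)^2}\le\frac{g_k}{(D+g_k)^\alpha}\,\frac{g_l}{D+g_l}.$$

Define $h_N=(\varrho_k-N^{-1/2})_+$ on $G_k$. This function vanishes on all gaps longer than $\delta$, so the remaining pairs contribute nothing to the following integral. Therefore
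$$\iint\frac{(h_N(z)-h_N(z'))^2}{(\delta+|z-z'|)^{1+\alpha}}\,dz\,dz'\le2\mathcal J_N.\tag{17}$$

**Step 3: the limit.** Fix $t$. The density equal to $\varrho_k$ on $G_k$ has a distribution function within $1/N$ of that of the empirical measure. It differs from $h_N$ by at most $N^{-1/2}$ pointwise. By (5), $h_N\to\rho_t$ vaguely. The masses are at most $1$ and the limit has mass $1$, so the convergence is narrow and $\hat h_N\to\hat\rho_t$ pointwise.

Apply Plancherel's theorem and Fatou's lemma to (17). This gives $\mathcal I(\rho_t)\le2\liminf_N\mathcal J_N(t)$. Fatou's lemma in $t$ and (16) finish the proof. ∎

**Proof of Theorem 1.** Let $\nu=s/(2+s)<1$. Proposition 7 and Hölder's inequality give $\int_r^{2r}\mathcal I(\rho_t)^\nu\,dt\le4^\nu r^{1-\nu}$. Sum over $r=2^{-k}t_*$, $k\ge1$. The bound does not depend on the initial datum, so the semigroup property yields
$$\int_{t_0}^{t_0+t_*}\mathcal I(\rho_t)^\nu\,dt\le C\qquad\text{for all }t_0\ge0.$$
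Consequently $\int_0^te^{-2\lambda(t-r)}\mathcal I(\rho_r)^\nu\,dr\le C$ for all $t$. By Proposition 6(a), Lemma 4 applies with $\Delta(t)=CN^{-\gamma}\mathcal I(\rho_t)^\nu$, and the theorem follows. ∎

## 6. The distance between the equilibria

From now on $U=\lambda x^2/2$ and $1\le\alpha<2$. Let $X^*$ be the minimiser of $\mathcal E$. Its law $\rho^*$ has density proportional to $(R_*^2-z^2)_+^{\alpha/2}$ for some $R_*=R_*(\alpha,\lambda)$ [BIK, CHSV]. Let $x^*\in\mathcal O_N$ be the minimiser of the strictly convex function
$$\mathcal E_N(x)=\frac\lambda2\|x\|^2+\frac1{N^2}\sum_{j<i}V(x_{ij}).$$
Both minimisers are stationary for the respective noiseless flows.

**Proposition 8.** We have $cN^{s-1}\le\|x^*-X^*\|\le CN^{s-1}$.

*Proof. Upper bound for $\alpha>1$.* The density $\rho^*$ is continuous and unimodal. Apply Proposition 6(b) and Lemma 4 to the two stationary solutions, and let $t\to\infty$.

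*Upper bound for $\alpha=1$.* This case follows from classical facts. Let $M=2N+1$ and $\psi(z)=e^{-Mz^2/2}H_N(\sqrt M z)$, where $H_N$ is the Hermite polynomial. The zeros $z_i$ of $\psi$ lie in $(-1,1)$. Stieltjes' electrostatic characterisation of these zeros gives
$$x_i^*=R_*\sqrt{1+1/(2N)}\;z_i,\qquad R_*=\sqrt{2/\lambda}.$$

On $(-1,1)$ we have $\psi''+k^2\psi=0$ with $k=M\sqrt{1-z^2}$. The Prüfer angle $\vartheta=\arg(\psi'+ik\psi)$ satisfies
$$\vartheta'=k+(k'/k)\sin\vartheta\cos\vartheta.$$
It crosses $\pi\mathbb Z$ exactly at the zeros of $\psi$, and always upwards. Let $G_N$ be the empirical distribution function of the $z_i$, and $G$ the distribution function of $\frac2\pi\sqrt{1-z^2}\,dz$. Integrating from $0$ and using symmetry gives
$$|G_N(z)-G(z)|\le\frac CN\big(1+|\log(1-z^2)|\big).$$
By the inequality $W_2(\mu,\mu')\le2\|\mu-\mu'\|_{\dot H^{-1}(\mu)}$ of [Pe], the squared distance between these two laws is at most $4\int_{-1}^1(G_N-G)^2/G'\le CN^{-2}$. Rescaling gives the claim.

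*Lower bound.* It suffices to prove
$$\|X^*\|^2-\|x^*\|^2\ge cN^{s-1},\tag{18}$$
because the left side is at most $2\|X^*\|\,\|X^*-x^*\|$. We differentiate both energies under dilation at their minimisers.

For $s=0$ this gives $\lambda\|X^*\|^2=\frac12$ and $\lambda\|x^*\|^2=\frac{N-1}{2N}$, which proves (18).

For $s>0$ it gives
$$\min\mathcal E=\lambda\big(\tfrac12+\tfrac1s\big)\|X^*\|^2,\qquad\min\mathcal E_N=\lambda\big(\tfrac12+\tfrac1s\big)\|x^*\|^2 .$$
Let $m$ be the vector of cell averages of $X^*$. Let $\ell_i$ be the length of $X^*(I_i)$, so that $\sum_i\ell_i=2R_*$. By Jensen's inequality,
$$\mathcal E(X^*)-\mathcal E_N(m)\ge\sum_i\iint_{I_i\times I_i,\ v<u}V(X^*_{uv})\ge\frac1{2sN^2}\sum_i\ell_i^{-s}\ge\frac{N^{s-1}}{2s(2R_*)^s}.$$
Since $\min\mathcal E_N\le\mathcal E_N(m)$, this proves (18). ∎

## 7. Proof of Theorem 2

The upper bound is Theorem 1. For the lower bound we first show that
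$$\mathsf E(N,\sigma)\ge\frac\sigma\lambda+\|X^*\|^2N^{-2/(1+\alpha)}.\tag{19}$$
Fix $N$ and $t$. Take $x_i(0)=iA$ and $X_0=x(0)$, and let $A\to\infty$.

*The particles.* Let $\xi_i(r)=\sqrt{2\sigma}\int_0^re^{-\lambda(r-z)}\,dB_i(z)$. For $r\le t$, as long as all gaps have stayed above $e^{-\lambda t}A/2$, we have
$$|x_i(r)-e^{-\lambda r}iA-\xi_i(r)|\le t\,(e^{-\lambda t}A/2)^{-\alpha}.$$
The paths of $\xi$ are bounded on $[0,t]$. By continuity, almost surely this gap condition holds on all of $[0,t]$ once $A$ is large. Hence $x(t)-e^{-\lambda t}x(0)\to\xi(t)$ almost surely.

*The limit flow.* Each atom spreads into a small copy of $\rho^*$. To see this, define
$$b(r)=\Big(\frac{1-e^{-(1+\alpha)\lambda r}}N\Big)^{1/(1+\alpha)},\qquad Z_r(u)=e^{-\lambda r}iA+b(r)X^*(Nu-i+1)\quad(u\in I_i).$$
Write $\mathcal V=\mathcal V^{\rm in}+\mathcal V^{\rm out}$, according to whether $u$ and $v$ lie in the same cell. We have $-\lambda X^*\in\partial\mathcal V(X^*)$ and $\dot b=\lambda b^{-\alpha}/N-\lambda b$. Rescaling each cell therefore gives
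$$-\dot Z_r-\lambda Z_r\in\partial\mathcal V^{\rm in}(Z_r)\qquad(r>0).$$

For $r\le t$ and large $A$, the images of different cells under $Z_r$ are at least $e^{-\lambda t}A-2R_*$ apart. By convexity of $V$, the function equal to $-\int_{v\notin I_i}f((Z_r)_{uv})\,dv$ for $u\in I_i$ is a subgradient of $\mathcal V^{\rm out}$ at $Z_r$. Its norm is at most $(e^{-\lambda t}A-2R_*)^{-\alpha}$. Since $Z_0=X_0$, monotonicity of $\partial\mathcal V$ yields
$$\|X_t-Z_t\|\le t\,(e^{-\lambda t}A-2R_*)^{-\alpha}\to0.$$

*Conclusion.* The function $X^*$ has mean zero, so $Z_t-e^{-\lambda t}x(0)$ is orthogonal to the step function $\xi(t)$. Fatou's lemma gives
$$\mathsf E(N,\sigma)\ge\frac\sigma\lambda(1-e^{-2\lambda t})+b(t)^2\|X^*\|^2.$$
Letting $t\to\infty$ proves (19).

Now take any initial configuration and let $t\to\infty$. The noiseless solution tends to $x^*$, and $X_t\to X^*$. By (4) and then (19),
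$$\|x^*-X^*\|\le\sqrt{\mathsf E(N,\sigma)}+\sqrt{\sigma/\lambda}\le2\sqrt{\mathsf E(N,\sigma)}.$$
Proposition 8 gives $\mathsf E(N,\sigma)\ge cN^{-2(2-\alpha)}$. Together with (19), this proves Theorem 2. ∎

For $\alpha=1$, (19) and Lemma 4 give the exact value $\mathsf E(N,\sigma)=\frac\sigma\lambda+\frac1{2\lambda N}$.

## 8. Proof of Theorem 3

Write $\|Z\|_{\Omega}=(\mathbb E\|Z\|^2)^{1/2}$.

**Lemma 9.** Let $\sigma_N\to0$. Let $x^N,\tilde x^N$ solve (1) with the same noise, and suppose that $\|x^N(0)-X_0\|_\Omega\to0$ and $\|\tilde x^N(0)-X^*\|_\Omega\to0$. Put
$$D_N(t)=e^{\lambda t}\big\|(x^N(t)-\tilde x^N(t))-(X_t-X^*)\big\|_\Omega.$$
Then $\sup_{t\ge0}D_N(t)\to0$.

*Proof.* Let $m=\int_0^1X_0$. By translation invariance of $\mathcal V$, the mean of $X_t$ is $e^{-\lambda t}m$, and $X^*+e^{-\lambda t}m$ is a solution of the limit flow. Thus
$$\omega(t)=e^{\lambda t}\|X_t-X^*-e^{-\lambda t}m\|$$
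is nonincreasing. We claim that $\omega(t)\to0$. By contraction and approximation of $X_0$ with the mean fixed, it suffices to treat bounded $X_0$.

Let $y,y'$ be two noiseless particle solutions. At an index $i$ maximising $y_i-y_i'$ we have $F_i(y)\le F_i(y')$. By this and the symmetric statement, $\|y(t)-y'(t)\|_\infty$ is nonincreasing. Passing to the limit with (5) gives $\|X_t-X^*\|_\infty\le\|X_0-X^*\|_\infty$.

Hence $X_t$ and $X^*+e^{-\lambda t}m$ are bounded by some constant $K$ for all $t$. On $(0,2K]$ we have $V''\ge k_0:=\alpha(2K)^{-1-\alpha}$. Also $\iint_{v<u}Z_{uv}^2=\|Z\|^2$ whenever $Z$ has mean zero. The two solutions have equal means, so they contract at rate $e^{-(\lambda+k_0)t}$. This proves the claim.

Fix $T$. Theorem 1 gives $\sup_{t\le T}D_N(t)\to0$. The process $\tilde x^N(t)+e^{-\lambda t}m$ also solves (1). So for $t\ge T$, pathwise contraction gives
$$D_N(t)\le e^{\lambda T}\|x^N(T)-\tilde x^N(T)-e^{-\lambda T}m\|_\Omega+\omega(t)\le D_N(T)+2\omega(T).$$
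Let $N\to\infty$ and then $T\to\infty$. ∎

To prove Theorem 3, let $y^N$ be the noiseless solution with the given initial condition. Apply Lemma 9 to $y^N$ and the stationary solution $x^*$. With (4), this gives
$$\mathbb E\|x(t)-X_t\|^2\le3e^{-2\lambda t}\sup_{r\ge0}D_N(r)^2+3\|x^*-X^*\|^2+\frac{3\sigma_N}\lambda .$$
Take $C_0^N=3\sup_rD_N(r)^2$ and use the upper bound of Proposition 8.

If $\sigma_N=0$, contraction shows that $\mathbb E\|x(t)-X_t\|^2\to\|x^*-X^*\|^2$ as $t\to\infty$. The lower bound of Proposition 8 completes the proof. ∎

**Remark.** The term $\sigma$ is optimal in Theorem 1, but $\sigma_N$ need not be optimal in the formulation of Theorem 3. Consider the Hermitian Dyson model, where $\alpha=1$ and $\sigma_N=1/(2N)$. Its stationary law is the rescaled GUE eigenvalue law, for which $\mathbb EW_2^2(\mu^N,\rho^*)\le CN^{-2}\log N$ [Da]. Lemma 9, with $\tilde x^N$ stationary, then gives
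$$\mathbb EW_2^2(\mu_t^N,\rho_t)\le e^{-2\lambda t}C_0^N+C\,\frac{\log N}{N^2},\qquad C_0^N\to0 .$$
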